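\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\theenumi}{\emph{\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
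\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title[Zeta functions of admissible representations]{Rationality of zeta
functions of admissible representations of $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E50; Secondary 20E18, 11M41, 22E35}

\begin{abstract}
Let $\Pi$ be a smooth representation of finite length of a reductive group over
a finite extension of $\Q_p$, and let $K$ be any compact open subgroup. We show
that the Dirichlet series counting the irreducible constituents of $\Pi|_K$ by
dimension is virtually rational in $p^{-s}$, with a denominator independent of
$\Pi$. Its value at $-1$ is the constant term of the local character expansion
of $\Pi$. Virtual rationality also holds for every strongly admissible
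representation of a compact $p$-adic analytic group which is induced from a
finite-dimensional representation of a closed subgroup. Kionke and Klopsch had
obtained this for permutation representations of potent pro-$p$ groups. As a
further application, we confirm a conjecture of Kurokawa and Ochiai for FAb
compact $p$-adic analytic groups. No restriction is placed on $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a profinite group, with set of continuous irreducible complex
characters $\Irr(G)$. A smooth complex representation $\varrho$ of $G$ is a
direct sum of irreducible ones, and we write $m_\pi(\varrho)$ for the
multiplicity of $\pi\in\Irr(G)$. Following Kionke and Klopsch \cite{KK}, we call
$\varrho$ \emph{strongly admissible} if, for each $n$, it has a finite number
$r_n(\varrho)$ of $n$-dimensional irreducible constituents, counted with
multiplicity. Its \emph{zeta function} is then
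\[
\zeta_\varrho(s)=\sum_{n=1}^\infty r_n(\varrho)n^{-s}
=\sum_{\pi\in\Irr(G)}m_\pi(\varrho)\,\pi(1)^{-s}.
\]

For compact $p$-adic analytic groups there are two principal sources of such
representations. One is the restriction of a smooth irreducible representation
of a reductive $p$-adic group to a compact open subgroup $K$, for instance from
$\GL_n(\Q_p)$ to $\GL_n(\Z_p)$. The constituents are then known as $K$-types.
The other is induction from a closed subgroup $H\leq G$. By
\cite[Theorem~A]{KK}, the functor $\Ind_H^G$ preserves strong admissibility
precisely when $U/(H\cap U)[U,U]$ is finite for all open subgroups $U\leq G$.
For $H=1$ this condition says that $G$ is FAb, and the zeta function of
$\Ind_1^G1$ is the usual representation zeta function of $G$, evaluated at
$s-1$.

A Dirichlet series is \emph{virtually rational in $p^{-s}$} if it is a finite
sum $\sum_i n_i^{-s}f_i(p^{-s})$ with $n_i\in\N$ and $f_i\in\Q(z)$.
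Jaikin-Zapirain \cite{JZ} established this property for the representation zeta
functions of FAb compact $p$-adic analytic groups with $p$ odd, and Stasinski
and Zordan \cite{SZ} did so for every $p$. Much less has been known about
representations other than the regular one. Kionke and Klopsch proved
rationality for $\Ind_H^G1$ when $G$ and $H$ are potent pro-$p$ groups arising
from Lie lattices (see \cite[Proposition~C and Theorem~D]{KK}). Their proof rests
on the Kirillov orbit method, which does not apply to groups such as
$\GL_n(\Z_p)$.

For maximal compact subgroups, the results of which we are aware come from
explicit branching rules. Such rules have been found in rank one, for example by
Casselman \cite{Cas}, Nevins \cite{Nev} and Tiwari \cite{Tiw}, and for a few
special families in higher rank. In particular, Onn and Singla \cite{OS},
completing work of Campbell and Nevins \cite{CN}, computed the zeta function of
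the unramified principal series of $\GL_3$. In \cite[Section~1.4.1]{KK}, zeta
functions are proposed as a quantitative approach to the general branching
problem, and the supercuspidal case is singled out for investigation.

\subsection{Main results and consequences}
We settle the question of virtual rationality for both kinds of
representations. Call $Q\in\Q[z]$ a \emph{standard polynomial} if it is a
finite product of polynomials $1-p^iz^j$ with $i\in\Z$ and $j\in\N$. A Dirichlet
series $Z(s)$ is said to \emph{have denominator $Q$} if $Q(p^{-s})Z(s)$ is a
finite Dirichlet series.

\begin{thm}\label{thm:reductive}
Let $\bG$ be a connected reductive group over a finite extension $F$ of $\Q_p$
and let $K\leq\bG(F)$ be compact and open. There is a standard polynomial $Q$
such that, for every smooth representation $\Pi$ of $\bG(F)$ of finite length,
$\Pi|_K$ is strongly admissible and $\zeta_{\Pi|_K}(s)$ is virtually rational in
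$p^{-s}$ with denominator $Q$.
\end{thm}

\begin{thm}\label{thm:induced}
Let $H$ be a closed subgroup of a compact $p$-adic analytic group $G$. There is
a standard polynomial $Q$ with the following property. If $\sigma$ is a
finite-dimensional smooth representation of $H$ and $\varrho=\Ind_H^G\sigma$ is
strongly admissible, then $\zeta_\varrho(s)$ is virtually rational in $p^{-s}$
with denominator $Q$.
\end{thm}

When the compact group is pro-$p$, all its character degrees are powers of $p$,
so these zeta functions are rational in $p^{-s}$. In the next statement,
$c_0(\Pi)$ is the constant term in the expansion of the character of $\Pi$ at
the identity (see Theorem~\ref{thm:HC}).

\begin{cor}\label{cor:main}
Let $\varrho$ be one of the representations $\Pi|_K$ or $\Ind_H^G\sigma$ above,
and assume that it is infinite-dimensional. Then:
\begin{enumerate}
\item $\zeta_\varrho(s)$ continues to a meromorphic function on $\C$, which is
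regular at the negative integers;
\item $\sum_{n\leq x}r_n(\varrho)\asymp x^\alpha(\log x)^\beta$ as $x\to\infty$,
where $(\alpha,\beta)$ lies in a finite subset of $\Q\times\Z$ depending only
on $(\bG,K)$, respectively $(G,H)$;
\item $\zeta_\varrho(-1)=c_0(\Pi)$ in the first case, and $\zeta_\varrho(-1)=0$
in the second.
\end{enumerate}
\end{cor}

By \emph{ii)}, the abscissa of convergence is rational and takes only finitely
many values as $\Pi$ varies. Part \emph{iii)} evaluates the regularised sum of
the dimensions of all $K$-types, and shows that it is independent of $K$. If
$\bG$ is semisimple of $F$-rank $\ell$ and $\Pi$ is irreducible and
supercuspidal, then by \cite{HC,Rog} this value is $(-1)^\ell$ times the ratio of
the formal degrees of $\Pi$ and of the Steinberg representation. As a simple
illustration of \emph{iii)}, the Steinberg representation of $\GL_2(\Q_p)$ has
$c_0=-1$, and its restriction to $\GL_2(\Z_p)$ has zeta function
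$p^{-s}+(p^2-1)^{-s}(1-p^{-s})^{-1}$.

The same method applies to the Witten $L$-functions
\[
L_G(s,g)=\sum_{\pi\in\Irr(G)}\frac{\pi(g)}{\pi(1)}\,\pi(1)^{-s},\qquad g\in G.
\]
These were introduced by Kurokawa and Ochiai \cite{KO}, who conjectured that
they vanish at $s=-2$ when $G$ is an infinite compact group.

\begin{thm}\label{thm:KO}
Let $G$ be an infinite FAb compact $p$-adic analytic group. For every $g\in G$,
the series $L_G(s,g)$ is virtually rational in $p^{-s}$ and $L_G(-2,g)=0$.
\end{thm}

For $g=1$, the vanishing is due to Gonz\'alez-S\'anchez, Jaikin-Zapirain and
Klopsch \cite{GJK}, together with \cite{SZ} when $p=2$.

\subsection{Outline of the proofs}
Let $N$ be an open normal uniform subgroup of $G$. Our point of departure is the
central idea of \cite{SZ}, which builds on work of Hrushovski, Martin and Rideau
\cite{HMR} and of du~Sautoy \cite{dS}. Every $\theta\in\Irr(N)$ is induced from
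a degree one character $\chi$ of an open subgroup $M$, and the pairs $(M,\chi)$
can be described in the analytic language of $\Q_p$ through the values of $\chi$
on a basis of $M$. In \cite{SZ}, the pairs are counted modulo a definable
equivalence relation, and the degrees of the characters of $G$ above $\theta$
are read off from a cohomology class. However, this class does not determine
multiplicities in $\varrho$. For those we need character values, and so we
modify both steps:
\begin{itemize}
\item[--] We keep only those pairs which are adapted to a fixed chief series of
$N$. Each $\theta$ is then exactly the sum of the corresponding functions
$\chi$, and no equivalence relation is left.
\item[--] We pass from $N$ to $G$ by averaging over commutators. The resulting
operator separates the characters above $\theta$ according to their degrees.
\end{itemize}
The first device is an instance of the Gelfand--Tsetlin construction; bases
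adapted to a chief series were used by Baum and Clausen \cite{BC} for finite
supersolvable groups. The second rests on Frobenius's commutator formula, which
Hadas \cite{Had} used in a similar spirit to compare finite groups having
boundedly many character degrees.

Section~\ref{sec:integration} collects what we need about constructible
functions. In Section~\ref{sec:distributions} we express the multiplicities in
Theorems~\ref{thm:reductive} and~\ref{thm:induced} through constructible
families of distributions. Section~\ref{sec:reduction} states a general
rationality theorem for such families and reduces it to the constructibility of
a single function, the partial regular character of $N$. This function is
written as a sum over adapted pairs in Section~\ref{sec:chief}. In
Section~\ref{sec:final} we turn that sum into an integral and complete the
proofs.

\subsection{Remarks on the hypotheses}
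Some assumption on the origin of $\varrho$ is unavoidable. The multiplicity free
representations of an infinite FAb compact $p$-adic analytic group already have
uncountably many different zeta functions, whereas only countably many series
are virtually rational. Characteristic zero is used both in the description of
open subgroups by bases and in Harish-Chandra's theorem. Finally, we do not
determine the exponents in Corollary~\ref{cor:main}. For induced
representations, finding the abscissa is \cite[Problem~1.2]{KK}.

\section{Basics from $p$-adic integration}\label{sec:integration}

\subsection{Constructible functions}
Let $\N_0=\N\cup\{0\}$. Consider the two-sorted structure consisting of the
field $\Q_p$ with all restricted analytic functions, the ordered group $\Z$, and
the valuation $v$. A subset of $\Q_p^a\times\Z^b$, or a map between such sets,
is called \emph{definable} if it is definable with parameters in this structure.
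By Denef and van~den~Dries \cite{DvdD}, the definable subsets of $\Q_p^a$ are
the subanalytic sets, and a definable surjection between them has a definable
section \cite[(3.6)]{DvdD}.

\begin{defn}
Let $T$ be a definable set. A function on $T$ is \emph{$\Q$-constructible} if it
lies in the $\Q$-algebra generated by the functions $\alpha$ and $p^\alpha$,
where $\alpha\colon T\to\Z$ is definable. It is \emph{constructible} if it is a
$\C$-linear combination of $\Q$-constructible functions.
\end{defn}

Characteristic functions of definable sets are constructible. Constructibility
is preserved by composition with definable maps and by extension by zero. We
give $\Q_p^a$ the Haar measure for which $\Z_p^a$ has volume~$1$.

\begin{thm}[{Cluckers \cite[Theorems~4.2 and 4.4]{Clu}}]\label{thm:Cluckers}
Let $f$ be $\Q$-constructible on $T\times\Q_p^a$ and suppose that $f(t,\cdot)$
is absolutely integrable for every $t\in T$. Then $t\mapsto\int f(t,y)\,dy$ is
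$\Q$-constructible.
\end{thm}

\begin{lem}\label{lem:integrate}
Let $f$ be constructible and let $J$ be $\Q$-constructible on $T\times\Q_p^a$.
Suppose that, for every $t$, the function $f(t,\cdot)$ takes finitely many
values and $f(t,\cdot)J(t,\cdot)$ is absolutely integrable. Then
$t\mapsto\int f(t,y)J(t,y)\,dy$ is constructible.
\end{lem}
\begin{proof}
Write $f=\sum_ic_if_i$, with the $f_i$ $\Q$-constructible and the $c_i\in\C$
linearly independent over $\Q$. The value of $f$ at a point determines that of
$f_i$, and $f_i$ vanishes wherever $f$ does. Hence
$|f_i(t,\cdot)|\leq C_t|f(t,\cdot)|$ for some constant $C_t$, and
Theorem~\ref{thm:Cluckers} applies to each $f_iJ$.
\end{proof}

Fix a character $\psi\colon\Q_p\to\C^\times$ with kernel $\Z_p$. In our
integrals, we will be able to replace $\psi$ by its average
\begin{equation}\label{eq:psi0}
\psi_0(y)=p^3\int_{1+p^3\Z_p}\psi(uy)\,du=
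\begin{cases}\psi(y)&\text{if }y\in p^{-3}\Z_p,\\0&\text{otherwise.}\end{cases}
\end{equation}
This is a finite linear combination of characteristic functions of cosets of
$\Z_p$, so it is constructible and takes finitely many values. The exponent $3$
ensures that $1+p^3\Z_p$ consists of squares, also for $p=2$.

\subsection{Analytic groups as definable sets}\label{subsec:groups}
For the rest of the paper, $G$ is a compact $p$-adic analytic group of dimension
$d\geq1$ (there is nothing to prove for finite groups). We fix an open normal
uniform subgroup $N$ and put $r=|G:N|$ and $N_m=N^{p^m}$ for $m\in\N_0$. Let
$a_1,\dots,a_d$ be topological generators of $N$. We recall the following facts
from \cite[Chapters~3, 4 and 8]{DdSMS}. The group $N_m/N_{m+1}$ is central in
$N/N_{m+1}$ and is an $\F_p$-vector space with basis
$a_1^{p^m},\dots,a_d^{p^m}$. The $p$-th power map induces an isomorphism from it
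onto $N_{m+1}/N_{m+2}$. Moreover,
\[
\Z_p^d\longrightarrow N,\qquad
\lambda\longmapsto a_1^{\lambda_1}\cdots a_d^{\lambda_d}
\]
is an analytic isomorphism which takes cosets of $p^m\Z_p^d$ to cosets of $N_m$.
In particular, it preserves Haar measure. Haar measures on compact groups will
always have total mass $1$.

Choosing a transversal, we identify $G$ with the definable set
$\{1,\dots,r\}\times\Z_p^d$. The relation $x\in N_m$ is then definable in
$(x,m)$. A locally analytic map on a compact open subset of $\Q_p^a$ is
definable, because it is given by power series on finitely many balls. This
applies to the group operations and to the map $N\times\Z_p\to N$,
$(x,\lambda)\mapsto x^\lambda$ (cf.\ \cite[Theorem~1.18 and Lemma~1.19]{dS}).
Every closed subgroup $H\leq G$ is definable as well. Indeed, $H\cap N$ has an
open uniform subgroup, so $H$ is a finite union of translates of a set
$b_1^{\Z_p}\cdots b_k^{\Z_p}$ with $b_i\in N$.

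\subsection{Generating series in families}
The common denominators in our theorems will come from the following uniform
version of a familiar rationality argument.

\begin{lem}\label{lem:linear}
Let $\alpha\colon T\times\N_0\to\Z$ be definable. There are $c,C\in\N$ such
that, for every $t\in T$ and all $n$ which are large enough in terms of $t$,
\begin{equation}\label{eq:linear}
\alpha(t,n+2c)-\alpha(t,n+c)=\alpha(t,n+c)-\alpha(t,n)\in[-C,C].
\end{equation}
\end{lem}
\begin{proof}
Replacing integer coordinates by field elements of that valuation, we may assume
that $T\subseteq\Q_p^a$. There is a definable function $f$ on
$T\times(\Z_p\setminus\{0\})$ with $v(f(t,y))=\alpha(t,v(y))$. By analytic cell
decomposition \cite[Section~2]{Clu}, its domain is a finite disjoint union of
cells of the following shape. A cell is given by a condition on $t$, by bounds
on $v(y-\eta(t))$ depending on $t$, and by a condition
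$y-\eta(t)\in\mu(\Q_p^\times)^k$. On the cell,
$v(f(t,y))=\delta(t)+(j/k)\,v(y-\eta(t))$. Here $\eta,\delta$ are functions of
$t$, while $\mu\in\Q_p$, $k\in\N$ and $j\in\Z$ are constants, and the last
summand is absent if $\mu=0$.

Let $c$ be a common multiple of the numbers $k$. Fix $t$ and take $y=p^n$ with
$n$ large. If $\eta(t)\neq0$, then the valuation of $y-\eta(t)$ and its class
modulo $k$-th powers are independent of $n$. If $\eta(t)=0$, then the valuation
is $n$ and the class depends only on $n$ modulo $c$. Thus the cell containing
$(t,p^n)$ depends only on $n$ modulo $c$. So does
$\alpha(t,n+c)-\alpha(t,n)$, which equals $0$ or $cj/k$.
\end{proof}

\begin{lem}\label{lem:series}
Let $a$ be constructible on $T\times\N_0$. There are a standard polynomial $Q$
and a definable function $\kappa\colon T\to\N_0$ such that
$Q(z)\sum_na(t,n)z^n$ is a polynomial of degree at most $\kappa(t)$, for every
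$t\in T$.
\end{lem}
\begin{proof}
The function $a$ is a linear combination of products
$\alpha_1\cdots\alpha_kp^{\alpha_0}$, with $k$ fixed and the $\alpha_i$
definable. Lemma~\ref{lem:linear} remains true when $(c,C)$ is replaced by a
multiple and when $C$ is increased, so one pair $(c,C)$ serves for all the
functions involved. Let $n_0(t)$ be the least non-negative integer from which
\eqref{eq:linear} holds for all of them. This is a definable function of $t$.
On a progression $n=n_1+cj$, with $n_0(t)\leq n_1<n_0(t)+c$ and $j\geq0$, each
product has the form $P(j)p^{ij}$, where $|i|\leq C$ and $P$ is a polynomial of
degree at most $k$. We may therefore take
$Q=\prod_{|i|\leq C}(1-p^iz^c)^{k+1}$ and $\kappa=n_0+\deg Q$.
\end{proof}

\begin{prop}\label{prop:series}
Let $a$ be constructible on $T\times\N_0^2$. There is a standard polynomial $Q$
with the following property. Let $b(n,m)$ be a finite linear combination of the
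functions $a(t,n,m)$, $t\in T$, and suppose that for each $n$ it takes a
constant value $b_n$ for all large $m$. Then $Q(z)\sum_nb_nz^n$ is a polynomial.
\end{prop}
\begin{proof}
Lemma~\ref{lem:series}, applied in the variable $m$, gives a standard polynomial
$Q_1$ and a definable function $\kappa(t,n)$. By Lemma~\ref{lem:linear}, there
is a $C\in\N$ such that, for every $t$, we have $\kappa(t,n)\leq Cn$ for all
large $n$. Hence $Q_1(z)\sum_mb(n,m)z^m$ is a polynomial of degree at most $Cn$,
once $n$ is large in terms of $b$. By assumption, $(1-z)\sum_mb(n,m)z^m$ is a
polynomial too, and it follows that its degree is at most $Cn+1$. Thus
$b_n=b(n,Cn+1)$ for all large $n$. As $C$ does not depend on $b$, it remains to
apply Lemma~\ref{lem:series} to $a(t,n,Cn+1)$.
\end{proof}

\section{Constructible families of distributions}\label{sec:distributions}

A \emph{distribution} on $G$ is a linear functional on the space of locally
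constant functions $G\to\C$. An admissible representation $\varrho$ defines the
distribution $\Theta_\varrho(f)=\tr\int_Gf(x)\varrho(x)\,dx$, and
$\Theta_\varrho(\pi)=m_{\overline\pi}(\varrho)$ for $\pi\in\Irr(G)$. The
following notion is modelled on one in \cite{CHLR}.

\begin{defn}
A family $(D_t)_{t\in T}$ of distributions on $G$, with $T$ definable, is
\emph{constructible} if $(t,x,m)\mapsto D_t(1_{xN_m})$ is constructible on
$T\times G\times\N_0$. A set of distributions is \emph{of constructible type} if
it is contained in the linear span of one constructible family.
\end{defn}

A finite union of sets of constructible type is again of constructible type.

\begin{lem}\label{lem:apply}
Let $(D_t)_{t\in T}$ be a constructible family and let $f$ be constructible on
$G\times S\times\N_0$. If each $f(\cdot,y,m)$ is constant on the cosets of
$N_m$, then $(t,y,m)\mapsto D_t(f(\cdot,y,m))$ is constructible.
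\end{lem}
\begin{proof}
This function equals $rp^{dm}\int_Gf(x,y,m)D_t(1_{xN_m})\,dx$. The integrand is
locally constant in $x$, so Lemma~\ref{lem:integrate} applies.
\end{proof}

\subsection{Measures on closed subgroups}
The point evaluations $f\mapsto f(g)$, $g\in G$, clearly form a constructible
family. For induced representations we will use the following.

\begin{lem}\label{lem:subgroup}
Let $H\leq G$ be closed. The distributions $f\mapsto\int_Hf(h)\varphi(h)\,dh$,
with $\varphi$ locally constant on $H$, form a set of constructible type.
\end{lem}
\begin{proof}
They are spanned by the distributions $D_{y,k}(f)=\int_{H\cap yN_k}f(h)\,dh$,
where $(y,k)\in G\times\N_0$. The value $D_{y,k}(1_{xN_m})$ is
$|H:H\cap N_{\max(k,m)}|^{-1}$ if the definable condition
$H\cap yN_k\cap xN_m\neq\emptyset$ holds, and is $0$ otherwise. The indices
$|H\cap N_m:H\cap N_{m+1}|$ divide $p^d$. They are non-decreasing in $m$,
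because the $p$-th power map is injective on $N_m/N_{m+1}$. They are thus
eventually constant, so $m\mapsto|H:H\cap N_m|^{-1}$ is constructible.
\end{proof}

\subsection{Characters of reductive groups}\label{subsec:reductive}
Let $\bG$ and $K$ be as in Theorem~\ref{thm:reductive}, and take $G=K$. By
restriction of scalars, we may assume that $F=\Q_p$. We fix an embedding of
$\bG$ into a general linear group and a non-degenerate invariant symmetric
bilinear form $B$ on the Lie algebra $\fg$ of $\bG(\Q_p)$. We also fix a
$K$-stable lattice $\Lambda\subset\fg$ on which the exponential map is defined.

Let $\gamma\in\bG(\Q_p)$ be semisimple, with connected centraliser $\bM$, and
let $\fm=\fg^\gamma$ be the Lie algebra of $\bM$. Then $\fg=\fq\oplus\fm$, where
$\fq=(\Ad\gamma-1)\fg$ is the orthogonal complement of $\fm$. The group
$\bM(\Q_p)$ has finitely many nilpotent orbits $O$ in $\fm$. Each of them is a
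definable submanifold, with tangent space $[\fm,X]$ at $X$, and carries the
symplectic form $([A,X],[A',X])\mapsto B(X,[A,A'])$. Let $\nu_O$ be the
associated invariant measure, with $\nu_{\{0\}}$ the unit mass at $0$. Bounded
sets have finite $\nu_O$-measure, by the theorem of Deligne and Ranga Rao
\cite{Rao}. The Jacobson--Morozov theorem gives $a^2O=O$ for $a\in\Q_p^\times$,
and the definition of the form then shows that, for Borel sets $S$,
\begin{equation}\label{eq:homogeneous}
\nu_O(a^2S)=|a|^{\dim O}\,\nu_O(S).
\end{equation}

\begin{thm}[{Harish-Chandra \cite[Theorems~4.4 and 16.1--16.3]{HC}}]
\label{thm:HC}
For each $O$, there is a locally integrable function $\hat\nu_O$ on $\fm$ such
that, for all locally constant and compactly supported $\varphi$,
\[
\int_\fm\varphi(Y)\hat\nu_O(Y)\,dY
=\int_O\int_\fm\varphi(Y)\psi(B(X,Y))\,dY\,d\nu_O(X).
\]
The character of a smooth representation $\Pi$ of $\bG(\Q_p)$ of finite length
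is given by a locally integrable class function $\vartheta_\Pi$. For every
semisimple $\gamma$, there are $c_O\in\C$ such that
\[
\vartheta_\Pi(\gamma\exp Y)=\sum_Oc_O\,\hat\nu_O(Y)
\]
for almost all $Y$ in some neighbourhood of $0$ in $\fg^\gamma$.
\end{thm}

Note that $\hat\nu_{\{0\}}=1$. Its coefficient for $\gamma=1$ is the number
$c_0(\Pi)$.

The use of nilpotent orbital integrals in the next proof is inspired by work of
Cluckers, Gordon and Halupczok \cite{CGH} on motivic exponential functions.
Here $p$ is fixed and arbitrary, and the additive character has to be removed.

\begin{prop}\label{prop:reductive}
The distributions $\Theta_{\Pi|_K}$, where $\Pi$ runs through the smooth
representations of $\bG(\Q_p)$ of finite length, form a set of constructible
type.
\end{prop}
\begin{proof}
A semisimple element $\gamma$ lies in a maximal $\Q_p$-torus, and $\fg^\gamma$
is determined by this torus and by the set of roots which are trivial on
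$\gamma$. There are finitely many such tori up to $\bG(\Q_p)$-conjugacy
\cite[Section~6.4]{PR}. Hence the algebras $\fg^\gamma$ have a finite set $\cM$
of representatives up to conjugacy.

Let $\fm\in\cM$, let $O\subset\fm$ be a nilpotent orbit and put
$\Lambda'=(\Lambda\cap\fq)\oplus(\Lambda\cap\fm)$. For arbitrary
$g,\gamma\in\bG(\Q_p)$, define $\phi_{g,\gamma}\colon\Lambda'\to\bG(\Q_p)$ by
\[
\phi_{g,\gamma}(Z+Y)=g\exp(Z)\,\gamma\exp(Y)\exp(-Z)\,g^{-1},
\qquad Z\in\Lambda\cap\fq,\ Y\in\Lambda\cap\fm.
\]
For $t=(g,\gamma,W,k)\in\bG(\Q_p)^2\times\Lambda'\times\N_0$ and a locally
constant function $f$ on $K$, extended by zero, set
\begin{equation}\label{eq:Dt}
D_t(f)=\int_O\int_{W+p^k\Lambda'}
f(\phi_{g,\gamma}(V))\,\psi(B(X,V))\,dV\,d\nu_O(X).
\end{equation}
The inner integral is a locally constant and compactly supported function of
$X$, so the outer one converges absolutely.

We first show that the family $(D_t)$ is constructible. By
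\eqref{eq:homogeneous}, $\nu_O$ is invariant under scaling by $1+p^3\Z_p$.
Averaging over this group, we may replace $\psi$ by $\psi_0$ in \eqref{eq:Dt}.
The new inner integral is still locally constant and compactly supported in $X$,
and therefore takes finitely many values. Now let $f=1_{xN_m}$. The exponential
map on $\Lambda$ and the inclusion of $K$ into the matrix algebra are analytic,
so the relation $\phi_{g,\gamma}(V)\in xN_m$ is definable in all its variables.
By Lemma~\ref{lem:integrate}, the inner integral is constructible in
$(t,x,m,X)$.

To treat the outer integral, we may assume that $O\neq\{0\}$. Choose a basis of
$\fm$. For each coordinate projection $\fm\to\Q_p^{\dim O}$, consider the set of
those $X\in O$ for which it is bijective on $[\fm,X]$. These sets are definable
and cover $O$. On each of them, the fibres of the projection are finite, of size
at most the degree of the Zariski closure of $O$. Taking definable sections
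repeatedly, we partition $O$ into finitely many definable pieces, each of which
lies in one of these sets and is mapped injectively by the corresponding
projection. In the resulting coordinates, the density of $\nu_O$ is the absolute
value of the Pfaffian of the symplectic form. This is $\Q$-constructible, so a
second application of Lemma~\ref{lem:integrate} proves that $(D_t)$ is
constructible.

It remains to show that $\Theta_{\Pi|_K}$ lies in the span of these finitely
many families. Let $x\in K$. Its semisimple part is conjugate to an element
$\gamma$ with $\fm=\fg^\gamma\in\cM$. After left translation, the differential
of $\phi_{1,\gamma}$ at $0$ is $Z+Y\mapsto(\Ad\gamma^{-1}-1)Z+Y$, which is
invertible. Choose a compact open neighbourhood $\Omega\subseteq\Lambda'$ of $0$
which $\phi_{1,\gamma}$ maps isomorphically onto an open set, taking $dV$ to a
constant multiple of Haar measure. We take $\Omega$ so small that the expansion
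in Theorem~\ref{thm:HC} holds on its projection to $\fm$.

By the Jordan decomposition, $x$ is conjugate to $\gamma\exp Y_0$ for some
nilpotent $Y_0\in\fm$. The $\bM(\Q_p)$-orbit of $Y_0$ contains $a^2Y_0$ for all
$a\in\Q_p^\times$, so we can arrange that $Y_0\in\Omega$. Thus $x$ lies in the
open set $\phi_{g,\gamma}(\Omega)$ for some $g$. By compactness, $K$ is a finite
disjoint union of compact open sets $U$, each contained in a set
$\phi_{g,\gamma}(\Omega)$ of this kind. For such a $U$, there is a constant $C$
with
\[
\int_Uf(x)\vartheta_\Pi(x)\,dx
=C\sum_Oc_O\int_{\Omega\cap\phi_{g,\gamma}^{-1}(U)}
f(\phi_{g,\gamma}(Z+Y))\,\hat\nu_O(Y)\,dZ\,dY
\]
for all $f$. The domain on the right is a finite disjoint union of cosets
$W+p^k\Lambda'$. By the definition of $\hat\nu_O$, the right hand side is
therefore a linear combination of distributions \eqref{eq:Dt}.
\end{proof}

\section{Reduction to the partial regular character}\label{sec:reduction}

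All the rationality statements in the introduction will be deduced from the
following result.

\begin{thm}\label{thm:general}
Let $\cD$ be a set of distributions on $G$ of constructible type, and let
$k\in\N$. There is a standard polynomial $Q$ with the following property. Let
$D_1,\dots,D_k\in\cD$, and suppose that $D_1(\pi)\cdots D_k(\pi)\neq0$ for only
finitely many $\pi\in\Irr(G)$ of each degree. Then the series
\[
\sum_{\pi\in\Irr(G)}D_1(\pi)\cdots D_k(\pi)\,\pi(1)^{-s}
\]
has denominator $Q$.
\end{thm}

For $x\in N$ and $n,m\in\N_0$, put
\[
R(x,n,m)=\sum_{\substack{\theta\in\Irr(N/N_m)\\ \theta(1)=p^n}}
\theta(1)\theta(x),
\]
and let $R(x,n,m)=0$ for $x\in G\setminus N$. We call $R$ the \emph{partial
regular character} of $N$.

Let $\pi\in\Irr(G)$. By Clifford's theorem, the irreducible constituents of
$\pi|_N$ are $G$-conjugate, so they have a common degree $p^n$. Since $\pi$
occurs in the character induced from any of them, $\pi(1)=ep^n$ for an integer
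$e$ with $1\leq e\leq r$. Let $I_e(n,m)$ be the set of those
$\pi\in\Irr(G/N_m)$ which have given invariants $n$ and $e$, and define
\[
E_e(x,n,m)=\sum_{\pi\in I_e(n,m)}\pi(1)\pi(x).
\]

\begin{lem}\label{lem:separate}
If $R$ is constructible, then so is the function
\[
(x_1,\dots,x_k,n,m)\longmapsto\sum_{\pi\in I_e(n,m)}\pi(x_1)\cdots\pi(x_k)
\]
on $G^k\times\N_0^2$, for every $k\in\N$ and $e\in\{1,\dots,r\}$.
\end{lem}
\begin{proof}
The function $R(\cdot,n,m)$ is a class function on $G/N_m$. For
$\pi\in\Irr(G/N_m)$, the inner product
$\langle rR,\pi\rangle_G=\langle R,\pi|_N\rangle_N$ equals $\pi(1)$ if the
constituents of $\pi|_N$ have degree $p^n$, and is $0$ otherwise. Hence
$rR=E_1+\dots+E_r$.

Let $\rho$ be a representation affording $\pi$. By Schur's lemma,
\begin{equation}\label{eq:Schur}
\int_G\rho(yxy^{-1})\,dy=\frac{\pi(x)}{\pi(1)}\,\mathrm{Id}.
\end{equation}
Multiplying by $\rho(x^{-1})$ and integrating over $x$, we find that the mean
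value of $\rho(yxy^{-1}x^{-1})$ is $\pi(1)^{-2}\,\mathrm{Id}$. The operator
\[
(\Phi f)(g)=\int_G\int_Gf(g\,yxy^{-1}x^{-1})\,dy\,dx
\]
therefore satisfies $\Phi\pi=\pi(1)^{-2}\pi$. Letting it act in the group
variable, we obtain
\[
r\,p^{2nj}\,\Phi^jR=\sum_{e=1}^re^{-2j}E_e,\qquad j=0,\dots,r-1.
\]
The left hand sides are constructible by Lemma~\ref{lem:integrate}. The
Vandermonde matrix $(e^{-2j})$ is invertible and independent of $(x,n,m)$, so
each $E_e$ is constructible. Finally, by \eqref{eq:Schur}, the function in the
statement equals
\[
(ep^n)^{k-2}\int_{G^k}
E_e(y_1x_1y_1^{-1}\cdots y_kx_ky_k^{-1},n,m)\,dy_1\cdots dy_k,
\]
and Lemma~\ref{lem:integrate} applies once more.
\end{proof}

\begin{prop}\label{prop:reduction}
If $R$ is constructible, then Theorem~\ref{thm:general} holds.
\end{prop}
\begin{proof}
Let $(D_t)_{t\in T}$ be a constructible family whose span contains $\cD$, and
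fix $e$. By Lemma~\ref{lem:separate} and $k$ applications of
Lemma~\ref{lem:apply}, the function
\[
a(t_1,\dots,t_k,n,m)=\sum_{\pi\in I_e(n,m)}D_{t_1}(\pi)\cdots D_{t_k}(\pi)
\]
is constructible on $T^k\times\N_0^2$. Let $Q_e$ be the polynomial attached to
it by Proposition~\ref{prop:series}.

For $D_1,\dots,D_k$ as in the theorem,
$b(n,m)=\sum_{\pi\in I_e(n,m)}D_1(\pi)\cdots D_k(\pi)$ is a finite linear
combination of the functions $a(t_1,\dots,t_k,n,m)$. The sets $I_e(n,m)$
increase with $m$ and consist of characters of degree $ep^n$. The finiteness
assumption thus implies that $b(n,m)$ has a constant value $b_{e,n}$ for large
$m$. The series in the theorem equals
\[
\sum_{e=1}^re^{-s}\sum_{n=0}^\infty b_{e,n}\,p^{-ns},
\]
so it has denominator $Q_1\cdots Q_r$.
\end{proof}

\section{Chief series and degree one characters}\label{sec:chief}

We now express $R$ in terms of characters of degree one. For
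$x=a_1^{\lambda_1}\cdots a_d^{\lambda_d}\in N$ and $k\in\N_0$, put
\[
w(x)=\min_{1\leq i\leq d}\big(d\,v(\lambda_i)+i-1\big),\qquad
N^{(k)}=\{x\in N\mid w(x)\geq k\},
\]
where $w(1)=\infty$. Then $N^{(dm)}=N_m$. More generally, for $0\leq j\leq d$,
the set $N^{(dm+j)}$ is the preimage of the subspace of $N_m/N_{m+1}$ spanned by
the $a_i^{p^m}$ with $i>j$. By the facts recalled in
Section~\ref{subsec:groups}, each $N^{(k)}$ is a normal subgroup of $N$, we have
$|N^{(k)}:N^{(k+1)}|=p$, and
\begin{equation}\label{eq:power}
w(x^\lambda)=w(x)+d\,v(\lambda)\qquad\text{for }x\in N,\ \lambda\in\Z_p.
\end{equation}

\begin{defn}
Let $M\leq N$ be open and let $\chi$ be a continuous character of $M$ of degree
one. The pair $(M,\chi)$ is \emph{adapted} if the restriction of $\chi$ to
$M\cap N^{(k)}$ induces irreducibly to $N^{(k)}$, for every $k\in\N_0$. We write
$\dot\chi$ for the extension of $\chi$ by zero.
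\end{defn}

\begin{prop}\label{prop:adapted}
Every $\theta\in\Irr(N)$ is induced from exactly $\theta(1)$ adapted pairs
$(M,\chi)$, and $\theta$ is the sum of the corresponding functions $\dot\chi$.
\end{prop}
\begin{proof}
Let $V$ be a module affording $\theta$. For a line $L\subseteq V$, let $V_k(L)$
be the $N^{(k)}$-submodule generated by $L$. Call $L$ \emph{distinguished} if
$V_k(L)$ is irreducible for all $k$. Since $N^{(k)}$ acts trivially for large
$k$, the distinguished lines correspond bijectively to the chains
$V=V_0\supseteq V_1\supseteq\cdots$ in which each $V_k$ is an irreducible
$N^{(k)}$-module.

The restriction of an irreducible module to a normal subgroup of prime index is
multiplicity free \cite[(6.19)]{Isaacs}, so it is the direct sum of all its
irreducible submodules. Applying this repeatedly, we see that $V$ is the direct
sum of its distinguished lines. In particular, there are $\theta(1)$ of them.
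The group $N$ permutes them because the $N^{(k)}$ are normal, and it does so
transitively because $V$ is irreducible.

Let $L$ be distinguished, with stabiliser $M_L$ acting on it through $\chi_L$.
The module $V_k(L)$ is the direct sum of the lines in the $N^{(k)}$-orbit of
$L$, and is thus induced from the restriction of $\chi_L$ to $M_L\cap N^{(k)}$.
Hence $(M_L,\chi_L)$ is adapted and induces $\theta$.

Conversely, let $(M,\chi)$ be an adapted pair inducing $\theta$. By Frobenius
reciprocity, there is exactly one line $L\subseteq V$ on which $M$ acts through
$\chi$. Each $V_k(L)$ is a non-zero quotient of the irreducible module
$\Ind_{M\cap N^{(k)}}^{N^{(k)}}\chi$, so $L$ is distinguished. Moreover,
$M\leq M_L$ and both groups have index $\theta(1)$, whence
$(M,\chi)=(M_L,\chi_L)$. Thus $L\mapsto(M_L,\chi_L)$ is a bijection onto the set
of adapted pairs inducing $\theta$. Computing traces in a basis taken from the
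distinguished lines gives $\theta=\sum_L\dot\chi_L$.
\end{proof}

Let $\cA(n,m)$ be the finite set of adapted pairs $(M,\chi)$ such that
$|N:M|=p^n$ and $N_m\leq\Ker\chi$.

\begin{cor}\label{cor:sum}
We have $R(x,n,m)=p^n\sum_{(M,\chi)\in\cA(n,m)}\dot\chi(x)$.
\end{cor}
\begin{proof}
The kernel of $\Ind_M^N\chi$ is the normal core of $\Ker\chi$, so it contains
$N_m$ if and only if $\Ker\chi$ does. Now apply Proposition~\ref{prop:adapted}.
\end{proof}

\section{Constructibility of the partial regular character}\label{sec:final}

\subsection{Bases for open subgroups}
We use a variant of du~Sautoy's good bases \cite[Section~2]{dS}, normalised with
respect to the series $(N^{(k)})$. Let $M\leq N$ be open. For $1\leq i\leq d$,
let $\epsilon_i$ be the least $\epsilon\in\N_0$ such that
$d\epsilon+i-1\in w(M)$. By \eqref{eq:power}, the finite values of $w$ on $M$
are precisely the numbers $d\epsilon+i-1$ with $\epsilon\geq\epsilon_i$.

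\begin{defn}
A \emph{basis} of $M$ is a tuple $h=(h_1,\dots,h_d)\in M^d$ such that
$w(h_i)=d\epsilon_i+i-1$ for all $i$.
\end{defn}

For any $h\in N^d$ and $\lambda\in\Z_p^d$, write
$h^\lambda=h_1^{\lambda_1}\cdots h_d^{\lambda_d}$, and let
$S_h=\{h^\lambda\mid\lambda\in\Z_p^d\}$.

\begin{lem}\label{lem:bases}
The following statements hold.
\begin{enumerate}
\item An open subgroup $M\leq N$ has index $p^{\epsilon_1+\dots+\epsilon_d}$.
Its bases form a subset of $N^d$ of measure $(1-p^{-1})^dp^{-\delta}$, where
\[
\delta=\sum_{j<i}\max(\epsilon_j,\epsilon_i+1)
+\sum_{j\geq i}\max(\epsilon_j,\epsilon_i).
\]
\item If $h$ is a basis of $M$, then $\lambda\mapsto h^\lambda$ is a
homeomorphism $\Z_p^d\to M$.
\item A tuple $h\in N^d$ is a basis of some open subgroup if and only if $S_h$
is a subgroup and each $w(h_i)$ is finite and congruent to $i-1$ modulo $d$.
\end{enumerate}
\end{lem}
\begin{proof}
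The index $|M\cap N^{(l)}:M\cap N^{(l+1)}|$ is $p$ if $l\in w(M)$, and $1$
otherwise. Hence $\log_p|N:M\cap N^{(k)}|$ is the number of $l\in\N_0$ such that
$l<k$ or $l\notin w(M)$. For $k=0$, this gives the index of $M$. For
$k=d\epsilon_i+i-1$, the number of such $l$ which are congruent to $j-1$ modulo
$d$ is $\max(\epsilon_j,\epsilon_i+1)$ if $j<i$, and
$\max(\epsilon_j,\epsilon_i)$ if $j\geq i$. The $i$-th entry of a basis ranges
over the complement of a subgroup of index $p$ in $M\cap N^{(k)}$, so \emph{i)}
follows.

Now let $h\in N^d$ be any tuple with $w(h_i)=d\epsilon_i'+i-1$ for some
$\epsilon'_i\in\N_0$, and let $\lambda\neq\mu$ be in $\Z_p^d$. By
\eqref{eq:power}, those numbers $w(h_i^{\mu_i-\lambda_i})$ which are finite are
pairwise incongruent modulo $d$. Let $k$ be the least of them. Modulo
$N^{(k+1)}$, all the elements $h_i^{\mu_i-\lambda_i}$ are central and exactly
one is non-trivial. Therefore
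\begin{equation}\label{eq:distance}
w\big((h^\lambda)^{-1}h^\mu\big)
=\min_i\big(w(h_i)+d\,v(\mu_i-\lambda_i)\big).
\end{equation}
This shows that $\lambda\mapsto h^\lambda$ is injective. It also shows that, for
large $m$, the compact set $S_h$ meets exactly $\prod_ip^{m-\epsilon'_i}$ cosets
of $N_m$, so that it has measure $p^{-\epsilon'_1-\dots-\epsilon'_d}$.

If $h$ is a basis of $M$, then $S_h$ is a closed subset of $M$ of full measure,
and hence equals $M$. This proves \emph{ii)} and one implication in \emph{iii)}.
Conversely, if $S_h$ is a subgroup, then it is open, being closed and of
positive measure. By \eqref{eq:distance} with $\lambda=0$, its invariants
$\epsilon_i$ equal $\epsilon'_i$, so $h$ is a basis of it.
\end{proof}

It follows that the set of all bases is definable, and that $\epsilon_i$ and
$\delta$ are definable functions on it.

\subsection{An integral over adapted pairs}
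Let $h$ be a basis of $M$. As in \cite[Section~6]{SZ} and
\cite[Section~8]{HMR}, we record a character by its values on $h$. For
$\xi\in\Q_p^d$, define
\[
\chi_{h,\xi}\colon M\longrightarrow\C^\times,\qquad
h^\lambda\longmapsto\psi(\lambda\cdot\xi),
\]
where $\lambda\cdot\xi=\sum_i\lambda_i\xi_i$. The values of a continuous degree
one character $\chi$ of $M$ have $p$-power order, so $\chi(h_i)=\psi(\xi_i)$ for
some $\xi_i$. By continuity, $\chi=\chi_{h,\xi}$. The vectors $\xi$ with this
property form a single coset of $\Z_p^d$, which has measure $1$.

\begin{lem}\label{lem:definable}
Let $\cX$ be the set of $(h,\xi,n,m)\in N^d\times\Q_p^d\times\N_0^2$ such that
$h$ is a basis of an open subgroup and $(S_h,\chi_{h,\xi})\in\cA(n,m)$. Then
$\cX$ is definable, and it is stable under $\xi\mapsto u\xi$ for all
$u\in\Z_p^\times$.
\end{lem}
\begin{proof}
Let $\lambda,\mu,\tau$ range over $\Z_p^d$. Membership of $\cX$ is equivalent to
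the conjunction of the following conditions:
\begin{enumerate}
\item $h$ is a basis and $\epsilon_1(h)+\dots+\epsilon_d(h)=n$;
\item if $h^\lambda h^\mu=h^\tau$, then $(\lambda+\mu-\tau)\cdot\xi\in\Z_p$;
\item every element of $N_m$ is of the form $h^\lambda$ with
$\lambda\cdot\xi\in\Z_p$;
\item for all $k\in\N_0$ and $g\in N^{(k)}\setminus S_h$, there are
$\lambda,\mu$ such that $h^\lambda\in N^{(k)}$, $gh^\lambda g^{-1}=h^\mu$ and
$(\lambda-\mu)\cdot\xi\notin\Z_p$.
\end{enumerate}
Indeed, \emph{ii)} says that $\chi_{h,\xi}$ is a homomorphism, \emph{iii)} says
that its kernel contains $N_m$, and \emph{iv)} is Mackey's irreducibility
criterion in each of the groups $N^{(k)}$. The relation $g\in N^{(k)}$ is
definable in $(g,k)$, so all four conditions are first order. None of them is
affected when $\xi$ is multiplied by a unit.
\end{proof}

\begin{prop}\label{prop:constructible}
The function $R$ is constructible on $G\times\N_0^2$.
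\end{prop}
\begin{proof}
Let $\cX(x,n,m)$ be the set of $(h,\xi)$ with $(h,\xi,n,m)\in\cX$ and
$x\in S_h$. For such a pair, let $\lambda(h,x)$ be the unique $\lambda$ with
$x=h^\lambda$. This is a definable function. By Lemma~\ref{lem:bases}, the
parameters $(h,\xi)$ of a given pair $(M,\chi)$ form a set of measure
$(1-p^{-1})^dp^{-\delta(h)}$. Corollary~\ref{cor:sum} therefore yields
\[
R(x,n,m)=\frac{p^n}{(1-p^{-1})^d}
\int_{\cX(x,n,m)}p^{\delta(h)}\,\psi\big(\lambda(h,x)\cdot\xi\big)\,dh\,d\xi.
\]
By Lemma~\ref{lem:definable}, the substitutions $\xi\mapsto u\xi$ with
$u\in1+p^3\Z_p$ preserve both the domain and the measure. Averaging over them,
we may replace $\psi$ by the function $\psi_0$ of \eqref{eq:psi0}. The integrand,
extended by zero, is then constructible in all variables. For fixed $(x,n,m)$ it
takes finitely many values, since $\delta(h)$ is bounded in terms of $n$. It is
supported in $N^d\times p^{-m}\Z_p^d$, since $h_i^{p^m}\in N_m$. The result now
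follows from Lemma~\ref{lem:integrate}.
\end{proof}

In view of Proposition~\ref{prop:reduction}, this proves
Theorem~\ref{thm:general}.

\subsection{Proofs of the main results}
The special values are obtained by $p$-adic summation, an idea taken from
\cite{GJK} (cf.\ also \cite{KK}).

\begin{lem}\label{lem:values}
Let $Z(s)=\sum_nb_nn^{-s}$ have integer coefficients and a standard denominator
$Q$. Then $Z(s)$ is virtually rational in $p^{-s}$ and continues meromorphically
to $\C$. For $k\in\N$, it is regular at $-k$, and $Z(-k)$ is a rational number
equal to the sum of the $p$-adically convergent series $\sum_nb_nn^k$.
\end{lem}
\begin{proof}
Write $Z(s)=\sum_uu^{-s}f_u(p^{-s})$, where $u\in\N$ is prime to $p$ and
$f_u\in\Z[[z]]$. Each $Qf_u$ is a polynomial, and almost all of them vanish.
This gives the first assertion. By Fatou's lemma on rational power series with
integer coefficients, $f_u=P_u/Q_u$ with $P_u,Q_u\in\Z[z]$ and $Q_u(0)=1$. Then
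$Q_u(p^k)\equiv1\bmod p$, so $Q_u(p^k)\neq0$. It remains to evaluate the
identity $Q_uf_u=P_u$ at $p^k$ in $\Z_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reductive}]
The restriction $\Pi|_K$ is the direct sum of the restrictions of the
composition factors of $\Pi$. Each of these is admissible and has a smooth
central character. Hence $\Pi|_K$ is admissible and factors through $K/Z_0$, for
some open subgroup $Z_0\leq K$ of the centre of $\bG(F)$. The Lie algebra of
$K/Z_0$ is semisimple, so this group is FAb and has finitely many irreducible
characters of each degree \cite[Proposition~2]{BLMM}. Thus $\Pi|_K$ is strongly
admissible. As complex conjugation preserves degrees,
$\zeta_{\Pi|_K}(s)=\sum_\pi\Theta_{\Pi|_K}(\pi)\pi(1)^{-s}$. We conclude by
Proposition~\ref{prop:reductive}, Theorem~\ref{thm:general} with $k=1$, and
Lemma~\ref{lem:values}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induced}]
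By Frobenius reciprocity,
$m_\pi(\varrho)=\int_H\pi(h)\tr\sigma(h^{-1})\,dh$. We conclude in the same
way, using Lemma~\ref{lem:subgroup} in place of
Proposition~\ref{prop:reductive}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part \emph{i)} is contained in Lemma~\ref{lem:values}. For \emph{ii)}, let $A_n$
be the number of constituents of $\varrho$, with multiplicity, whose degree has
$p$-part at most $p^n$. Then $(1-z)Q(z)\sum_nA_nz^n$ is a polynomial. Let $c$ be
a common multiple of the exponents $j$ in the factors $1-p^iz^j$ of $(1-z)Q(z)$.
For large $n$, the sequence $A_{cn}$ is a linear combination of the sequences
$n^\beta p^{\alpha cn}$, where $\alpha$ is one of the ratios $i/j$ and
$0\leq\beta\leq\deg Q$. Taking the dominant term, we get
$A_{cn}\asymp n^\beta p^{\alpha cn}$ for one such pair. This implies \emph{ii)},
because $A_n$ is non-decreasing and the prime-to-$p$ part of a character degree
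is at most $r$.

We turn to \emph{iii)}. For each $l$, only finitely many constituents of
$\varrho$ have degree not divisible by $p^l$. By Lemma~\ref{lem:values},
\[
\zeta_\varrho(-1)=\lim_{j\to\infty}\dim\varrho^{U_j}\qquad\text{in }\Q_p,
\]
for any decreasing sequence of open normal subgroups $U_j$ with trivial
intersection. If $\varrho=\Ind_H^G\sigma$, take $U_j=N_j$. For large $j$, the
dimension is $|G:HN_j|\dim\sigma$. The index $|G:HN_j|$ divides $rp^{dj}$ and
tends to infinity, so the limit is $0$.

If $\varrho=\Pi|_K$, we use the notation of Section~\ref{subsec:reductive} and
take $U_j=\exp(p^{2j}\Lambda)$, with $j$ large. Let $\Lambda^*$ be the dual
lattice of $\Lambda$ with respect to $B$. The dimension of $\Pi^{U_j}$ is the
mean value of $\vartheta_\Pi$ on $U_j$. By Theorem~\ref{thm:HC} with $\gamma=1$
and by \eqref{eq:homogeneous}, it equals
\[
\sum_Oc_O\,\nu_O(p^{-2j}\Lambda^*)=P(p^j),\qquad\text{where}\quad
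P(z)=\sum_Oc_O\,\nu_O(\Lambda^*)\,z^{\dim O}.
\]
The polynomial $P$ takes integer values at infinitely many integers, so its
coefficients are rational. The $p$-adic limit is therefore $P(0)=c_0(\Pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KO}]
We have $L_G(s,g)=Z(s+1)$, where $Z(s)=\sum_\pi\pi(g)\pi(1)^{-s}$. The sum of
$\pi(g)$ over all irreducible characters of a given degree, of $G$ or of a
finite quotient, is a Galois invariant algebraic integer, and so lies in $\Z$.
Theorem~\ref{thm:general}, applied to the point evaluations, shows that
Lemma~\ref{lem:values} holds for $Z$. This gives virtual rationality.

Let $l\in\N$, and choose $m\geq l$ such that every $\pi$ of degree not divisible
by $p^l$ factors through $G/N_m$. Then
\[
Z(-1)\equiv\sum_{\pi\in\Irr(G/N_m)}\pi(1)\pi(g)\pmod{p^l\Z_p}.
\]
The right hand side is a value of the regular character of $G/N_m$, so it is $0$
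or $rp^{dm}$. Since $l$ was arbitrary, $L_G(-2,g)=Z(-1)=0$.
\end{proof}

\begin{rem}
The cases $k>1$ of Theorem~\ref{thm:general} give further rational series. For
$\varrho$ as in Theorem~\ref{thm:reductive} or~\ref{thm:induced}, all the
moments $\sum_\pi m_\pi(\varrho)^k\pi(1)^{-s}$, $k\in\N$, are virtually rational.
Moreover, the distribution $D(f)=\int_Gf(x^2)\,dx$ is constructible by
Theorem~\ref{thm:Cluckers}, and $D(\pi)$ is the Frobenius--Schur indicator of
$\pi$. The weights $(D(\pi)^2\pm D(\pi))/2$ thus show that, for FAb $G$, the
series counting the irreducible representations of real type, respectively of
quaternionic type, are virtually rational.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BLMM} H.~Bass, A.~Lubotzky, A.~R. Magid and S.~Mozes, The proalgebraic
completion of rigid groups, \emph{Geom. Dedicata} 95 (2002), 19--58.

\bibitem{BC} U.~Baum and M.~Clausen, Computing irreducible representations of
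supersolvable groups, \emph{Math. Comp.} 63 (1994), 351--359.

\bibitem{CN} P.~S. Campbell and M.~Nevins, Branching rules for unramified
principal series representations of $\GL(3)$ over a $p$-adic field,
\emph{J. Algebra} 321 (2009), 2422--2444.

\bibitem{Cas} W.~Casselman, The restriction of a representation of $\GL_2(k)$ to
$\GL_2(\mathfrak o)$, \emph{Math. Ann.} 206 (1973), 311--318.

\bibitem{Clu} R.~Cluckers, Analytic $p$-adic cell decomposition and integrals,
\emph{Trans. Amer. Math. Soc.} 356 (2004), 1489--1499; arXiv:math/0206161.

\bibitem{CGH} R.~Cluckers, J.~Gordon and I.~Halupczok, Local integrability
results in harmonic analysis on reductive groups in large positive
characteristic, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014), 1163--1195.

\bibitem{CHLR} R.~Cluckers, I.~Halupczok, F.~Loeser and M.~Raibaut,
Distributions and wave front sets in the uniform non-archimedean setting,
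\emph{Trans. London Math. Soc.} 5 (2018), 97--131.

\bibitem{DvdD} J.~Denef and L.~van den Dries, $p$-adic and real subanalytic
sets, \emph{Ann. of Math.} 128 (1988), 79--138.

\bibitem{DdSMS} J.~D. Dixon, M.~P.~F. du Sautoy, A.~Mann and D.~Segal,
\emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{dS} M.~P.~F. du Sautoy, Finitely generated groups, $p$-adic analytic
groups and Poincar\'e series, \emph{Ann. of Math.} 137 (1993), 639--670.

\bibitem{GJK} J.~Gonz\'alez-S\'anchez, A.~Jaikin-Zapirain and B.~Klopsch, The
representation zeta function of a FAb compact $p$-adic Lie group vanishes at
$-2$, \emph{Bull. Lond. Math. Soc.} 46 (2014), 239--244.

\bibitem{Had} I.~Hadas, Spectral equivalence of smooth group schemes over
principal ideal local rings, arXiv:2207.05830.

\bibitem{HC} Harish-Chandra, \emph{Admissible invariant distributions on
reductive $p$-adic groups}, with notes by S.~DeBacker and P.~J. Sally, Jr.,
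University Lecture Series 16, Amer. Math. Soc., 1999.

\bibitem{HMR} E.~Hrushovski, B.~Martin and S.~Rideau, Definable equivalence
relations and zeta functions of groups, with an appendix by R.~Cluckers,
\emph{J. Eur. Math. Soc.} 20 (2018), 2467--2537.

\bibitem{Isaacs} I.~M. Isaacs, \emph{Character theory of finite groups},
Academic Press, 1976.

\bibitem{JZ} A.~Jaikin-Zapirain, Zeta function of representations of compact
$p$-adic analytic groups, \emph{J. Amer. Math. Soc.} 19 (2006), 91--118.

\bibitem{KK} S.~Kionke and B.~Klopsch, Zeta functions associated to admissible
representations of compact $p$-adic Lie groups, \emph{Trans. Amer. Math. Soc.}
372 (2019), 7677--7733; arXiv:1707.08485.

\bibitem{KO} N.~Kurokawa and H.~Ochiai, Zeros of Witten zeta functions and
absolute limit, \emph{Kodai Math. J.} 36 (2013), 440--454.

\bibitem{Nev} M.~Nevins, Branching rules for supercuspidal representations of
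$\SL_2(k)$, for $k$ a $p$-adic field, \emph{J. Algebra} 377 (2013), 204--231.

\bibitem{OS} U.~Onn and P.~Singla, On the unramified principal series of
$\GL(3)$ over non-archimedean local fields, \emph{J. Algebra} 397 (2014), 1--17.

\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number
theory}, Academic Press, 1994.

\bibitem{Rao} R.~Ranga Rao, Orbital integrals in reductive groups,
\emph{Ann. of Math.} 96 (1972), 505--510.

\bibitem{Rog} J.~D. Rogawski, An application of the building to orbital
integrals, \emph{Compositio Math.} 42 (1980/81), 417--423.

\bibitem{SZ} A.~Stasinski and M.~Zordan, Rationality of representation zeta
functions of compact $p$-adic analytic groups, arXiv:2007.10694.

\bibitem{Tiw} E.~Tiwari, Branching rules for principal series representations of
unramified $\mathrm U(1,1)$, arXiv:2511.06435.

\end{thebibliography}

\end{document}
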